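\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Locally Gabriel graphs with many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A geometric graph is \emph{locally Gabriel} if, for every edge $uv$, the closed disk with diameter $uv$ contains no further neighbor of $u$ or $v$.
Every unit distance graph has this property.

We show that the maximum number of edges of a locally Gabriel graph on $n$ points in convex position is $\Theta(n\log n)$, which answers a question of Govindarajan and Khopkar.
For unrestricted point sets, we raise their lower bound from $\Omega(n^{5/4})$ to $\Omega(n^{4/3})$.

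We also show that convex $n$-gons can have $\Omega(n\log n)$ unit distances in every norm whose unit circle contains an arc of a parabola.
Hence F\"uredi's upper bound is tight for strictly convex norms arbitrarily close to the Euclidean one.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometric graph} is a graph whose vertices are distinct points in the plane and whose edges are line segments.
A finite point set is in \emph{convex position} if each of its points is a vertex of its convex hull.

A geometric graph is \emph{locally Gabriel} if, for every edge $uv$, the closed disk with diameter $uv$ contains no neighbor of $u$ or $v$ other than $u$ and $v$ themselves.
By Thales' theorem, an equivalent condition is that for any two edges $uv$ and $uw$ the triangle $uvw$ has acute angles at $v$ and $w$, that is,
\begin{equation}
\label{eq-gabriel}
\langle v-u,\,v-w\rangle>0 \qquad\text{whenever $uv$ and $uw$ are distinct edges.}
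\end{equation}
Let $g(n)$ be the maximum number of edges of a locally Gabriel graph on $n$ points.
Let $g_c(n)$ be the corresponding maximum for $n$ points in convex position.

We determine the order of magnitude of $g_c(n)$ (Theorem~\ref{thm-convex}) and improve the lower bound on $g(n)$ (Theorem~\ref{thm-general}).
We also determine the order of the number of unit distances in convex polygons for a family of normed planes (Theorem~\ref{thm-norm}).
The three lower bounds come from a single way of drawing bipartite graphs, described in Section~\ref{sec-drawings}.

Throughout, $\log$ denotes the binary logarithm.

\subsection{Points in convex position}

Locally Gabriel graphs were introduced by Kapoor and Li~\cite{KapoorLi} as a relaxation of Gabriel graphs~\cite{GabrielSokal}.
The base angles of an isosceles triangle are acute, so every unit distance graph is locally Gabriel.
In particular, $g_c(n)$ is an upper bound in the problem of Erd\H{o}s and Moser~\cite{ErdosMoser}, who asked how often the unit distance can occur among the vertices of a convex $n$-gon.

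For that problem, F\"uredi~\cite{Furedi} proved the upper bound $O(n\log n)$, and Brass and Pach~\cite{BrassPach} gave a short proof of it.
Edelsbrunner and Hajnal~\cite{EdelsbrunnerHajnal} constructed polygons with $2n-7$ unit distances.
To the best of our knowledge, the strongest lower bound is of order $n\log\log n$ and was announced in 2026 by Kruer and Kohlmeyer; we have not been able to consult their manuscript, and we do not use it.

Govindarajan and Khopkar~\cite{GovindarajanKhopkar} proved linear bounds for locally Gabriel graphs on several special classes of convex point sets.
For arbitrary sets in convex position, they had a linear lower bound and the upper bound $O(n\log n)$, and they asked for the correct order.
Khopkar~\cite{Khopkar} gave a simpler proof of the estimate $g_c(n)\le 2n\log n+O(n)$.
We show that the order of the upper bound is the right one.

\begin{theorem}
\label{thm-convex}
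For every integer $n\ge 2$, we have
\[
\frac12\Bigl\lfloor\frac n2\Bigr\rfloor\bigl(\lfloor\log n\rfloor-1\bigr)\;\le\; g_c(n)\;\le\; n\lceil\log n\rceil+2n .
\]
In particular, $g_c(n)=\Theta(n\log n)$.
\end{theorem}

Thus the locally Gabriel property alone cannot lead to an asymptotic improvement of F\"uredi's bound.
The theorem does not settle the Erd\H{o}s--Moser problem itself, since the edges of our graphs have nearly, but not exactly, the same Euclidean length.

\subsection{Unrestricted point sets}

Kapoor and Li~\cite{KapoorLi} proved $g(n)=O(n^{5/3})$.
Pinchasi and Smorodinsky~\cite{PinchasiSmorodinsky} improved this to $O(n^{3/2})$, even for the larger class of \emph{locally Delaunay} graphs, in which the empty disk through $u$ and $v$ may be chosen freely.
The best lower bound for locally Gabriel graphs that we know of is $g(n)=\Omega(n^{5/4})$, due to Govindarajan and Khopkar~\cite{GovindarajanKhopkar}.
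We improve the exponent.

\begin{theorem}
\label{thm-general}
For all positive integers $k$ and $n$ with $n\ge 3k^3$, we have $g(n)\ge k^4$.
In particular, $g(n)=\Omega(n^{4/3})$.
\end{theorem}

The underlying abstract graph is the well-known incidence graph of Elekes~\cite{Elekes}.
Valtr~\cite{Valtr} used such a grid to obtain $\Omega(n^{4/3})$ unit distances in a norm whose unit circle consists of two parabolic arcs.
The new point is that a sufficiently flat copy of this configuration satisfies the Euclidean condition~\eqref{eq-gabriel}.

\subsection{Unit distances in normed planes}

A norm on $\mathbb{R}^2$ is \emph{strictly convex} if its unit circle contains no line segment.
Let $u_c(N,n)$ be the maximum number of pairs at distance $1$, measured in the norm $N$, among $n$ points in convex position.

The closest earlier work concerns Minkowski sums.
Tiwary~\cite{Tiwary} showed that a subset in convex position of the sum of the vertex sets of two convex $n$-gons has $O(n\log n)$ points.
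Skomra and Thomass\'e~\cite{SkomraThomasse} proved that this is tight.
Their polygons give $\Omega(n\log n)$ unit distances in a norm that is fitted to the construction.
In the following result the norm is fixed in advance.

\begin{theorem}
\label{thm-norm}
Let $N$ be a strictly convex norm on $\mathbb{R}^2$ whose unit circle contains an arc of a parabola.
Then, for every integer $n\ge2$,
\[
\frac12\Bigl\lfloor\frac n2\Bigr\rfloor\bigl(\lfloor\log n\rfloor-1\bigr)\;\le\; u_c(N,n)\;\le\; n\lceil\log n\rceil+2n .
\]
\end{theorem}

Such norms approximate the Euclidean norm arbitrarily well; see Remark~\ref{rem-close}.

\section{Parabolic drawings}
\label{sec-drawings}

Let $A$ and $B$ be finite subsets of $\mathbb{R}^2$, regarded as disjoint vertex classes.
We define a bipartite graph $G(A,B)$ by joining $(x,y)\in A$ to $(w,z)\in B$ if and only if
\begin{equation}
\label{eq-adjacent}
y+z=(x+w)^2 .
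\end{equation}
For $c\in\mathbb{R}$ and $\varepsilon>0$, the \emph{parabolic drawing} $D_{c,\varepsilon}(A,B)$ of this graph places the vertices $a=(x,y)\in A$ and $b=(w,z)\in B$ at the points
\[
p(a)=\Bigl(\varepsilon x,\ \frac{\varepsilon^2y}{2}\Bigr)
\qquad\text{and}\qquad
q(b)=\Bigl(c-\varepsilon w,\ 1-\frac{\varepsilon^2z}{2}\Bigr).
\]
We also write
\[
e_c(\sigma)=\Bigl(c-\sigma,\ 1-\frac{\sigma^2}{2}\Bigr)\qquad(\sigma\in\mathbb{R}).
\]

We call a finite set $A\subset\mathbb{R}^2$ a \emph{cup} if for every $a=(x,y)\in A$ there is a real number $m_a$ such that
\[
y'>y+m_a(x'-x)\qquad\text{for all }(x',y')\in A\setminus\{a\}.
\]

\begin{lemma}
\label{lem-drawing}
Let $A,B\subset\mathbb{R}^2$ be finite, let $c\in\mathbb{R}$, and let $\delta>0$.
For all sufficiently small $\varepsilon>0$, the drawing $D=D_{c,\varepsilon}(A,B)$ has $|A|+|B|$ distinct vertices and the following properties.
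\begin{enumerate}[label=(\roman*)]
\item\label{item-vectors} For every edge $ab$, we have $q(b)-p(a)=e_c(\sigma)$ for some $\sigma$ with $|\sigma|<\delta$.
\item\label{item-gabriel} If $c=0$, then $D$ is locally Gabriel.
\item\label{item-convex} If $A$ and $B$ are cups, then the vertices of $D$ are in convex position.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $p$ and $q$ are injective.
As $\varepsilon\to0$, the points $p(a)$ tend to $(0,0)$ and the points $q(b)$ tend to $(c,1)$.
Hence all vertices are distinct for small $\varepsilon$.

If $a=(x,y)$ and $b=(w,z)$ are adjacent, then~\eqref{eq-adjacent} gives
\[
q(b)-p(a)=\Bigl(c-\varepsilon(x+w),\ 1-\frac{\varepsilon^2(x+w)^2}{2}\Bigr)=e_c(\varepsilon s),\qquad s=x+w .
\]
The number $s$ does not depend on $\varepsilon$, and there are finitely many edges.
This proves part~\ref{item-vectors}.

For part~\ref{item-gabriel}, take two distinct edges with a common vertex.
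Oriented away from that vertex, they are given by the vectors $e_0(\varepsilon s)$ and $e_0(\varepsilon t)$, or by the negatives of both, where $s$ and $t$ do not depend on $\varepsilon$.
The other endpoints of the edges are distinct, so $s\ne t$.
In both cases, the inner product in~\eqref{eq-gabriel} equals
\begin{align*}
\bigl\langle e_0(\varepsilon s),\,e_0(\varepsilon s)-e_0(\varepsilon t)\bigr\rangle
&=\varepsilon^2s(s-t)-\Bigl(1-\frac{\varepsilon^2s^2}{2}\Bigr)\frac{\varepsilon^2(s^2-t^2)}{2}\\
&=\frac{\varepsilon^2}{2}(s-t)^2+\frac{\varepsilon^4}{4}s^2(s^2-t^2).
\end{align*}
For small $\varepsilon$, this is positive for each of the finitely many ordered pairs of edges.

For part~\ref{item-convex}, we show that each vertex of $D$ is the unique minimizer of a linear function over the vertex set.
For $a\in A$, let $\lambda(\xi,\eta)=\eta-\varepsilon m_a\xi/2$.
If $a'=(x',y')\in A$, then
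\[
\lambda(p(a'))=\frac{\varepsilon^2}{2}(y'-m_ax').
\]
Since $A$ is a cup, this value is smallest for $a'=a$ only.
As $\varepsilon\to0$, the values of $\lambda$ on $p(A)$ tend to $0$ and those on $q(B)$ tend to $1$.
So $p(a)$ is the unique minimizer.

For $b\in B$, let $\mu(\xi,\eta)=-\eta+\varepsilon m_b\xi/2$.
If $b'=(w',z')\in B$, then
\[
\mu(q(b'))=-1+\frac{\varepsilon m_bc}{2}+\frac{\varepsilon^2}{2}(z'-m_bw'),
\]
which is smallest for $b'=b$ only.
These values tend to $-1$, while the values of $\mu$ on $p(A)$ tend to $0$.
So $q(b)$ is the unique minimizer.
\end{proof}

It remains to find two cups that span many edges.
We start from the subset sums of rapidly growing vectors on a parabola, which give the edges of a hypercube but do not form cups.
We then add the same convex function to the second coordinates on both sides.
Adding a convex function to a degenerate configuration is a familiar device; it underlies, for example, the dilated drawings of Balko, Cibulka, and Valtr~\cite{BalkoCibulkaValtr}.
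Here the function has to be chosen so that the equations~\eqref{eq-adjacent} hold exactly, and the identity $2x^2+2w^2-(x+w)^2=(x-w)^2$ makes this possible.

\begin{lemma}
\label{lem-cups}
For every integer $n\ge2$, there are cups $A$ and $B$ with $|A|+|B|=n$ such that $G(A,B)$ has at least $\frac12\lfloor n/2\rfloor(\lfloor\log n\rfloor-1)$ edges.
\end{lemma}

\begin{proof}
For a non-negative integer $i=\sum_k i_k2^k$ with digits $i_k\in\{0,1\}$, set
\[
t_i=\sum_k i_k5^k,\qquad r_i=\sum_k i_k25^k,\qquad
a_i=(t_i,\,2t_i^2-r_i),\qquad b_i=(t_i,\,2t_i^2+r_i).
\]
Let $A=\{a_i:0\le i<\lceil n/2\rceil\}$ and $B=\{b_i:0\le i<\lfloor n/2\rfloor\}$.

Suppose that $i\ne j$, and let $k$ be the highest position at which their binary digits differ.
Then
\[
|t_i-t_j|\ge 5^k-\sum_{l<k}5^l>\frac34\cdot5^k
\qquad\text{and}\qquad
|r_i-r_j|\le\sum_{l\le k}25^l<\frac{25}{24}\cdot25^k .
\]
Since $2\cdot(3/4)^2=9/8>25/24$, we obtain $|r_i-r_j|<2(t_i-t_j)^2$.
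Therefore, with either choice of sign,
\[
(2t_j^2\pm r_j)-(2t_i^2\pm r_i)-4t_i(t_j-t_i)=2(t_j-t_i)^2\pm(r_j-r_i)>0 .
\]
Thus $A$ and $B$ are cups, with $m_{a_i}=m_{b_i}=4t_i$.

For the pair $a_i,b_j$, equation~\eqref{eq-adjacent} reads $2t_i^2-r_i+2t_j^2+r_j=(t_i+t_j)^2$, that is,
\[
(t_i-t_j)^2=r_i-r_j .
\]
This holds if $j=i$.
It also holds if $i_k=1$ and $j=i-2^k$, because both sides then equal $25^k$.

Put $m=\lfloor n/2\rfloor$ and $L=\lfloor\log m\rfloor=\lfloor\log n\rfloor-1$.
For each $k$ with $0\le k<L$, at least $\lfloor m/2^{k+1}\rfloor2^k\ge m/2-2^k$ of the integers $i\in\{0,\dots,m-1\}$ have $i_k=1$.
Consequently, the number of edges is at least
\[
m+\sum_{k=0}^{L-1}\Bigl(\frac m2-2^k\Bigr)=\frac{mL}{2}+m-2^L+1>\frac{mL}{2}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-convex}}
\label{sec-convex}

For the lower bound, take the cups $A$ and $B$ from Lemma~\ref{lem-cups}.
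By parts~\ref{item-gabriel} and~\ref{item-convex} of Lemma~\ref{lem-drawing}, the drawing $D_{0,\varepsilon}(A,B)$ is, for small $\varepsilon$, a locally Gabriel graph on $n$ points in convex position.
It has the required number of edges.

The upper bound follows the halving argument of Brass and Pach~\cite{BrassPach}; see also~\cite{Khopkar}.
We prove it under a weaker assumption, which is needed again in Section~\ref{sec-norm}.
Call a geometric graph \emph{locally antipodal} if for every edge $uv$ there is a linear function $\lambda$ with $\lambda(u)<\lambda(v)$ such that
\begin{itemize}
\item $\lambda(w)<\lambda(v)$ for every neighbor $w\ne v$ of $u$, and
\item $\lambda(z)>\lambda(u)$ for every neighbor $z\ne u$ of $v$.
\end{itemize}
By~\eqref{eq-gabriel}, every locally Gabriel graph is locally antipodal, with $\lambda=\langle v-u,\cdot\rangle$.
It thus suffices to prove the following.

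\begin{lemma}
\label{lem-upper}
A locally antipodal graph $G$ on $n$ points in convex position has at most $n\lceil\log n\rceil+2n$ edges.
\end{lemma}

\begin{proof}
For each vertex $v$, choose an angle $\theta(v)$ such that $v$ is the unique vertex that is extreme in the direction $(\cos\theta(v),\sin\theta(v))$.
Each vertex admits an open set of such angles.
We may therefore assume that the angles lie in $(0,\pi)\cup(\pi,2\pi)$ and are pairwise distinct modulo $\pi$.

A \emph{chain} is a set of vertices whose angles lie in a common open half-circle.
We order a chain counterclockwise along this half-circle.

\begin{claim}
\label{cla-path}
No path $zvuw$ of $G$ lies in a chain in which $z<u<v<w$.
\end{claim}

To see this, rotate the plane so that the directions of the chain point downwards.
Each vertex $a=(x_a,y_a)$ of the chain then has a supporting line with finite slope $m_a$ and with all other vertices strictly above it, and $m_a$ increases along the chain.
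If $a<b$, then
\[
m_a(x_b-x_a)<y_b-y_a<m_b(x_b-x_a).
\]
Hence $x_a<x_b$, and the slope of $ab$ lies strictly between $m_a$ and $m_b$.
It follows that $u-z$, $v-u$, and $w-v$ are positive multiples of vectors $(1,s_1)$, $(1,s_2)$, and $(1,s_3)$ with $s_1<s_2<s_3$.
The function $\lambda$ belonging to the edge $uv$ is negative on the first of these vectors, positive on the second, and negative on the third.
This is impossible, since $\lambda(1,s)$ is an affine function of $s$.
The claim is proved.

Let $C$ be a chain and let $uv$ be an edge in $C$ with $u<v$.
By Claim~\ref{cla-path}, $v$ is the last neighbor of $u$ in $C$, or $u$ is the first neighbor of $v$ in $C$.
So $C$ spans at most $2|C|$ edges.

Suppose next that $C=X\cup Y$, where all of $X$ precedes all of $Y$, and consider an edge $uv$ with $u\in X$ and $v\in Y$.
By the same claim, $v$ is the last neighbor of $u$ in $Y$, or $u$ is the first neighbor of $v$ in $X$.
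So there are at most $|X|+|Y|$ edges between $X$ and $Y$.

Now let $U$ and $V$ be the sets of vertices with angles in $(0,\pi)$ and in $(\pi,2\pi)$, respectively.
Both are chains, so at most $2n$ edges lie inside $U$ or inside $V$.

To count the edges between $U$ and $V$, let $\varphi(v)\in(0,\pi)$ be the value of $\theta(v)$ modulo $\pi$.
Let $I$ be a set of at least two vertices.
Choose $\gamma\in(0,\pi)$ that splits $I$ into $I^-=\{v\in I:\varphi(v)<\gamma\}$ and $I^+=\{v\in I:\varphi(v)>\gamma\}$, with sizes differing by at most one.
The set $(U\cap I^+)\cup(V\cap I^-)$ is a chain with angles in $(\gamma,\gamma+\pi)$, and its first part precedes its second part.
The same is true of $(V\cap I^+)\cup(U\cap I^-)$ and the half-circle $(\gamma+\pi,\gamma+2\pi)$.
Therefore at most $|I|$ edges between $U$ and $V$ join $I^-$ to $I^+$.

We apply this splitting recursively, starting with the whole vertex set.
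After $\lceil\log n\rceil$ rounds only single vertices remain.
The sets split in one round are disjoint, so each round accounts for at most $n$ edges between $U$ and $V$.
\end{proof}

This completes the proof of Theorem~\ref{thm-convex}.\qed

\begin{remark}
All inequalities~\eqref{eq-gabriel} are strict, and convex position is an open condition.
The lower bound therefore survives small perturbations of the vertices.
In particular, it is attained by polygons with rational vertices in which no two distances are equal.
The leading coefficient of $g_c(n)$, if it exists, lies between $1/4$ and $1$; we have not determined it.
\end{remark}

\section{Proof of Theorem~\ref{thm-general}}
\label{sec-general}

Write $[k]=\{1,\dots,k\}$, and let
\[
A=\{(x,\,x^2+2i):x\in[k],\ i\in[2k^2]\},\qquad
B=\{(w,\,w^2-2j):w\in[k],\ j\in[k^2]\}.
\]
Then $|A|+|B|=3k^3$, and equation~\eqref{eq-adjacent} becomes $i=j+xw$.
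For all $x,w\in[k]$ and $j\in[k^2]$, the number $j+xw$ lies in $[2k^2]$.
Hence each of the $k^3$ vertices of $B$ has exactly $k$ neighbors, and $G(A,B)$ has $k^4$ edges.

By part~\ref{item-gabriel} of Lemma~\ref{lem-drawing}, the drawing $D_{0,\varepsilon}(A,B)$ is locally Gabriel for small $\varepsilon$.
Adding $n-3k^3$ isolated vertices gives $g(n)\ge k^4$.
The asymptotic bound follows with $k=\lfloor(n/3)^{1/3}\rfloor$.\qed

\section{Proof of Theorem~\ref{thm-norm}}
\label{sec-norm}

We first check that a unit distance graph in a strictly convex norm $N$ is locally antipodal.
Given an edge $uv$, let $\lambda$ be a nonzero linear function whose maximum over the unit ball is attained at $v-u$.
By strict convexity, this is the only maximizer, and $\lambda(v-u)>0$.
If $w\ne v$ is a neighbor of $u$, then $\lambda(w-u)<\lambda(v-u)$, so $\lambda(w)<\lambda(v)$.
If $z\ne u$ is a neighbor of $v$, then $\lambda(v-z)<\lambda(v-u)$, so $\lambda(z)>\lambda(u)$.
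The upper bound now follows from Lemma~\ref{lem-upper}.

For the lower bound, parametrize a part of the parabolic arc on the unit circle as $e+\tau f+\tau^2h$ for small $|\tau|$, where $e,f,h\in\mathbb{R}^2$ and $f,h$ are linearly independent.
The line $e+\mathbb{R}f$ supports the unit ball, and the ball lies on the side of this line to which $h$ points.
The origin is an interior point of the ball, so $e=\alpha f-\beta h$ for some $\alpha\in\mathbb{R}$ and $\beta>0$.

Put $\kappa=\sqrt{\beta/2}$ and use coordinates with respect to the basis $-\kappa f$, $-\beta h$.
The point of the arc with parameter $\tau=\kappa\sigma$ has the coordinates
\[
\Bigl(-\frac{\alpha}{\kappa}-\sigma,\ 1-\frac{\sigma^2}{2}\Bigr)=e_c(\sigma),\qquad c=-\frac{\alpha}{\kappa}.
\]
Thus, in these coordinates, there is a $\delta>0$ such that $e_c(\sigma)$ is a unit vector whenever $|\sigma|<\delta$.

Take the cups $A$ and $B$ from Lemma~\ref{lem-cups} and draw $D_{c,\varepsilon}(A,B)$ in these coordinates, with $\varepsilon$ small.
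By part~\ref{item-vectors} of Lemma~\ref{lem-drawing}, all its edges have length $1$ in the norm $N$.
By part~\ref{item-convex}, its $n$ vertices are in convex position, and this property does not depend on the choice of linear coordinates.
Lemma~\ref{lem-cups} gives the stated number of unit distances.\qed

\begin{remark}
\label{rem-close}
For $0<\delta<1$, consider the set
\[
K_\delta=\{(\xi,\eta):\xi^2+\eta^2\le1,\ |\eta|\le1-\delta-\xi^2/4\}.
\]
It is centrally symmetric and strictly convex, and its boundary is parabolic near $(0,1-\delta)$.
It lies between the Euclidean disks of radii $1-\delta$ and $1$ about the origin.
So Theorem~\ref{thm-norm} applies to norms arbitrarily close to the Euclidean norm.
A proof that convex $n$-gons have $o(n\log n)$ Euclidean unit distances would have to use a property of the circle that these norms do not share.
\end{remark}

\end{document}
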